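# A short construction of the profinite Lubin–Tate spectrum and its homotopy fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Quick's theorem that the Lubin–Tate spectrum has a model made of simplicial profinite sets with continuous stabilizer group action, whose continuous homotopy fixed points are the Devinatz–Hopkins spectra. Continuity comes from idempotents in $\pi_0L_{K(n)}(E_n\wedge E_n)$. The profinite structure comes from choosing finite invariant subcomplexes of Kan complexes. One equivalence of cosimplicial spectra then identifies both the fixed points and their spectral sequence.

## 1. The theorem

Fix a prime $p$ and $n\ge1$. Write $E=E_n$ for the Lubin–Tate spectrum of the Honda formal group over $\mathbb F_{p^n}$, $G=G_n$ for the extended Morava stabilizer group, and $L=L_{K(n)}$. Write $C(-,-)$ for continuous maps and $C_H(-,-)$ for continuous $H$-maps.

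We use the definitions of [Q]. A *profinite $G$-spectrum* $X$ is a sequence of pointed simplicial profinite $G$-sets $X_k$ with continuous equivariant maps $S^1\wedge X_k\to X_{k+1}$. It is *fibrant* if each $X_k$ is fibrant and each $X_k\to\Omega X_{k+1}$ is a weak equivalence in Quick's model structure on simplicial profinite sets.

Let $H\le G$ be closed. For a profinite $H$-set $W$, the spectrum $\operatorname{Map}_H(W,X)$ is obtained by applying $C_H(W,-)$ to each set of simplices of $X$. For fibrant $X$, put
$$X^{hH}=\operatorname{Tot}\operatorname{Map}_H(H^{\bullet+1},X).$$
This is the spectrum of continuous equivariant maps from $EH=H^{\bullet+1}$ to $X$. Its Tot tower, which corresponds to the skeleta of $EH$, gives the homotopy fixed point spectral sequence.

**Theorem** ([Q, Theorems 1.1–1.3]).

**(A)** There are a fibrant profinite $G$-spectrum $E'$ and a $G$-equivariant map $\psi\colon E\to E'$ that is a stable equivalence of underlying spectra.

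**(B)** For closed $H\le G$, the spectrum $E^{hH}:=(E')^{hH}$ is $K(n)$-local, natural in $H$, and naturally equivalent to the Devinatz–Hopkins spectrum $E^{dhH}$. Moreover $E^{hG}\simeq LS^0$.

**(C)** The homotopy fixed point spectral sequence
$$H^s_c(H;\pi_tE)\Longrightarrow\pi_{t-s}E^{hH}$$
is natural and strongly convergent. From the second page on, it is isomorphic to the $K(n)$-local $E$-Adams spectral sequence of $E^{dhH}$.

**(D)** For every profinite set $S$, we have $L(E\wedge\operatorname{Map}(S,E'))\simeq\operatorname{Map}(S\times G,E')$.

In (A) the source is any projectively cofibrant model of $E$ as a spectrum with an action of the abstract group $G$.

### Previous work

Devinatz and Hopkins [DH] constructed $E^{dhH}$ by using obstruction theory to rigidify homotopy commutative diagrams. Starting from their spectra, Davis [Da] and Behrens–Davis [BD] presented $E$ by a tower of discrete $G$-spectra, and Rognes [Ro] and Mathew [Ma] developed its Galois theory. The treatments of Mor [Mo] and Li–Zhang [LZ] also start from [DH].

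Gregoric [Gr] obtained a continuous action with $E^{hG}\simeq LS^0$ from Lurie's theory of oriented deformations. Barthel et al. [B+] adapt that theory to construct solid Lubin–Tate spectra.

To my knowledge, the only earlier construction of a model as in (A) is Quick's. It uses equivariant Postnikov towers, and his proof of (B) and (C) uses the theory of Adams resolutions in [DH]. Its general replacement lemma also needs a further hypothesis; see Section 7.

### What is new

The statement is Quick's. The proof given here has three steps.

1. We attach a ring spectrum to each profinite $G$-set, using only idempotents and one thick subcategory argument (Section 3). This Galois correspondence is known in substance [Ro, BD, Ma], and the descent technique is that of [Ma, §3]. Here it is proved directly, without first constructing the Devinatz–Hopkins spectra.
2. We pass from discrete to profinite actions by choosing finite invariant subcomplexes (Sections 4 and 5). This is the main new step. It is a variant of the minimal subcomplexes of Eilenberg and Zilber [EZ].
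3. We identify the cosimplicial spectrum that computes the fixed points with the Adams cosimplicial spectrum itself (Section 6).

Beyond the four classical inputs below, the proof uses no obstruction theory, spectral deformation theory, sheaves, or stable model structure for continuous actions. It also uses neither the Nikolov–Segal theorem nor the cohomology of $p$-adic analytic groups. The spectra $E^{dhH}$ appear only at the very end, where they are recognized as the spectra already constructed.

## 2. Inputs

Let $\mathrm{Sp}_K$ be the $\infty$-category of $K(n)$-local spectra, with $X\otimes Y=L(X\wedge Y)$ and unit $\mathbf 1=LS^0$. An *algebra* is a commutative algebra in $\mathrm{Sp}_K$. We write $\operatorname{Alg}(-,-)$ and $\operatorname{Alg}_E(-,-)$ for the spaces of algebra maps and $E$-algebra maps.

**(I1)** (Goerss–Hopkins–Miller [GH].) $E$ is an algebra. The abstract group $G$ acts on it by algebra maps, inducing the usual continuous action on $E_*$.

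**(I2)** (Morava; see [Ho].) The map $\pi_*(E\otimes E)\to C(G,E_*)$ sending $x$ to $g\mapsto\mu_*(1\otimes g)_*x$ is an isomorphism. Here $\mu$ is the multiplication.

**(I3)** ([HS, 4.22 and 7.10].) There is a tower $\{M_j\}_{j\ge0}$ of finite type $n$ spectra under $S^0$ with $E_*M_j=E_*/I_j$, where the $I_j$ form a basis of open ideals of $E_0$. For $E(n)$-local $X$ we have $LX\simeq\lim_jX\wedge M_j$ and $X\wedge M_j\simeq LX\wedge M_j$. Since $E(n)$-localization is smashing, $-\wedge M_j\colon\mathrm{Sp}_K\to\mathrm{Sp}$ preserves colimits.

**(I4)** (Hopkins–Ravenel [Ra, Chapter 8]; see [Ma, Proposition 10.10].) Every thick $\otimes$-ideal of $\mathrm{Sp}_K$ that contains $E$ contains $\mathbf 1$. In particular, $E\otimes-$ detects equivalences.

All four also underlie the proof in [Q], directly or through [DH], although there (I4) is not used for (A). None of them supplies a continuous action on a spectrum.

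A tower is *pro-constant* if it is equivalent to a constant tower as a pro-object. We use three formal facts [Ma, §3]:

- Pro-constant towers in $\mathrm{Sp}_K$ form a thick subcategory.
- Exact functors preserve pro-constant towers and their limits.
- The Tot tower of a split cosimplicial object is pro-constant, with limit the augmentation.

Finally, the quotient of a profinite group by a closed subgroup admits a continuous section [Se, I §1.2].

## 3. Algebras from profinite $G$-sets

For a profinite set $S$ with finite quotients $S_i$, and an algebra $B$, put $B^S=\operatorname{colim}_iB^{S_i}$. The colimit is taken in algebras, so it is $K(n)$-localized. Then
$$E^S=E\otimes\mathbf 1^S,\qquad E^S\otimes_EE^{S'}=E^{S\times S'}.$$
The functor $S\mapsto E^S$ takes cofiltered limits to colimits and finite disjoint unions to products. By (I3), $\pi_*(E^S\wedge M_j)=C(S,E_*/I_j)$. These groups form a surjective tower, so $\pi_*E^S=C(S,E_*)$.

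**Lemma 1.** (a) The space $\operatorname{Alg}_E(E^S,E^{S'})$ is the discrete set $C(S',S)$.

(b) If $R$ is an $E$-algebra, every isomorphism of graded $E_*$-algebras $C(S,E_*)\cong\pi_*R$ is induced by an equivalence $E^S\simeq R$ of $E$-algebras.

*Proof.* For finite $S$, the algebra $E^S$ is étale over $E$. So $\operatorname{Alg}_E(E^S,R)$ is the discrete set of decompositions $1=\sum_{s\in S}e_s$ into orthogonal idempotents of $\pi_0R$ [Lu, §7.5]. Passing to the limit, for profinite $S$ it is the set of Boolean homomorphisms from the clopen subsets of $S$ to the idempotents of $\pi_0R$. Since $E_0$ is local, the idempotents of $C(S',E_0)$ are the characteristic functions of clopen sets. Stone duality gives (a).

In (b), the characteristic functions therefore define a map $E^S\to R$. On $\pi_0$ it is an $E_0$-linear endomorphism $\varphi$ of $C(S,E_0)$ that fixes the locally constant functions.

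Let $\mathfrak m\subset E_0$ be the maximal ideal. Given $f\in C(S,E_0)$ and $k\ge1$, write $f=f'+f''$ with $f'$ locally constant and $f''$ valued in $\mathfrak m^k$. A continuous section of a linear surjection $E_0^r\to\mathfrak m^k$ shows that $f''\in\mathfrak m^kC(S,E_0)$. Thus $\varphi f-f=\varphi f''-f''$ takes values in $\mathfrak m^k$. As $k$ is arbitrary, $\varphi$ is the identity. Even periodicity gives (b). ∎

Call an algebra $A$ a *cover* if $E\otimes A\simeq E^S$ as an $E$-algebra for some profinite set $S$. In that case put
$$\operatorname{pt}A:=\operatorname{Alg}(A,E)=\operatorname{Alg}_E(E\otimes A,E)=S.$$
By Lemma 1(a), $\operatorname{pt}$ is a contravariant functor from covers to profinite sets, and naturally
$$E\otimes A\simeq E^{\operatorname{pt}A},\qquad \operatorname{Alg}(A,E^{S})=C(S,\operatorname{pt}A).\tag{1}$$
The second identification holds for every profinite $S$ and sends $f$ to $s\mapsto\operatorname{ev}_s\circ f$. Covers are closed under tensor products and filtered colimits, which $\operatorname{pt}$ turns into products and limits.

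By (I2) and Lemma 1(b), $E$ is a cover with $\operatorname{pt}E=G$. Hence $E^S=E\otimes\mathbf 1^S$ is a cover with
$$\operatorname{pt}E^S=G\times S,\qquad (g,s)\leftrightarrow g\circ\operatorname{ev}_s.\tag{2}$$

The group $G$ acts on $\operatorname{pt}A$ by postcomposition. **This action is continuous**, because by (2) it is the map $G\times\operatorname{pt}A\to\operatorname{pt}A$ obtained by applying $\operatorname{pt}$ to $A\to E\otimes A\simeq E^{\operatorname{pt}A}$.

Call a profinite $G$-set *free* if it is isomorphic to some $G\times S$, with $G$ acting on the first factor.

**Proposition 2.** The functor $\operatorname{pt}$ is an anti-equivalence from covers to profinite $G$-sets. Its inverse $\mathcal E$ has the following properties.

(a) It takes cofiltered limits to colimits and finite disjoint unions to products, in $\mathrm{Sp}_K$.

(b) For free $T$ we have $\pi_*\mathcal E(T)=C_G(T,E_*)$, naturally in $T$.

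(c) For every $T$, the Tot tower of $\mathcal E(T\times G^{\bullet+1})\simeq\mathcal E(T)\otimes E^{\otimes\bullet+1}$ is pro-constant with limit $\mathcal E(T)$.

*Proof.* By (1) and (2),
$$\operatorname{Alg}(A,E^S)=C(S,\operatorname{pt}A)=C_G(\operatorname{pt}E^S,\operatorname{pt}A).$$
So $\operatorname{pt}$ is an anti-equivalence from the full subcategory of algebras of the form $E^S$ to free $G$-sets. Let $\mathcal O$ be its inverse. For any profinite $G$-set $T$, the diagonal $G$-sets $T\times G^{s+1}$ are free. We may therefore define
$$B^\bullet=\mathcal O(T\times G^{\bullet+1}),\qquad\mathcal E(T)=\operatorname{Tot}B^\bullet.$$

By (1), $E\otimes B^\bullet\simeq E^{T\times G^{\bullet+1}}$. This cosimplicial object is split with augmentation $E^T$, because inserting $1\in G$ gives $T\times G^{\bullet+1}\to T$ a non-equivariant extra degeneracy. The objects $Z$ for which $\{Z\otimes\operatorname{Tot}_kB^\bullet\}_k$ is pro-constant form a thick ideal. It contains $E$, since $\operatorname{Tot}_k$ is a finite limit, and so it contains $\mathbf 1$ by (I4). Thus $\{\operatorname{Tot}_kB^\bullet\}$ is pro-constant, and
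$$E\otimes\mathcal E(T)\simeq\operatorname{Tot}(E\otimes B^\bullet)\simeq E^T.$$
So $\mathcal E(T)$ is a cover and $\operatorname{pt}\mathcal E(T)=T$, naturally in $T$. The action on it is the given one, since the projection $T\times G\to T$ is induced by $\mathcal E(T)\to B^0$ and is therefore equivariant.

Conversely, let $A$ be a cover and $T=\operatorname{pt}A$. The terms of $A\otimes E^{\otimes\bullet+1}$ have the form $E^S$, and their points form $T\times G^{\bullet+1}$. So this cosimplicial algebra is $B^\bullet$, and its augmentation gives a natural map $A\to\mathcal E(T)$. On points this is the identity of $T$, since it commutes with the projections from $T\times G$. By (1) and (I4) it is an equivalence. This proves the anti-equivalence and (c).

Property (a) can be checked after applying $E\otimes-$, where it is a property of $T\mapsto E^T$. In (b), the map sends $x$ to $t\mapsto t_*x$. For $T=G\times S$ it is the bijection $C(S,E_*)\cong C_G(G\times S,E_*)$. ∎

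In particular, $\mathcal E(*)=\mathbf 1$ and $\mathcal E(G)=E$. The automorphism $g$ of $E$ corresponds to the right translation $r_g\colon x\mapsto xg$ of $G$. Covers form an ordinary category, so the identification $\mathcal E(G)=E$ is coherently $G$-equivariant.

## 4. Finite invariant subcomplexes

Call a simplicial set or spectrum *degreewise finite* if each of its sets of simplices is finite. Our $\Omega$-spectra consist of Kan complexes.

**Lemma 3.** (a) Let a group act with finite orbits on a Kan complex $X$, and suppose that $\pi_0X$ and all $\pi_k(X,x)$ are finite. Then every degreewise finite invariant subcomplex $A$ lies in a degreewise finite invariant subcomplex $Y$ that is, non-equivariantly, a deformation retract of $X$. In particular, $Y$ is Kan.

(b) Let a group act with finite orbits on an $\Omega$-spectrum $X$ with finite homotopy groups. Then $X$ contains a degreewise finite invariant $\Omega$-spectrum $Y$ such that $Y\to X$ is a level equivalence.

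*Proof.* (a) Suppose $Y$ has been chosen in degrees below $k$. Consider the $k$-simplices of $X$ with all faces in $Y$, up to homotopy relative to the boundary. There are finitely many possible boundaries. For each one that occurs, the classes of fillers are in bijection with some $\pi_k(X,x)$, or with $\pi_0X$ if $k=0$. So there are finitely many classes.

Let $Y_k$ consist of $A_k$, the degeneracies of $Y_{k-1}$, and the orbit of one representative of each class. This defines a degreewise finite invariant subcomplex $Y$. Every simplex of $X$ with boundary in $Y$ is homotopic, relative to its boundary, to a simplex of $Y$.

Now deform $X$ into $Y$ by induction over skeleta, keeping $Y$ fixed. Given a nondegenerate simplex outside $Y$, use the Kan condition to extend over it the homotopy already defined on its boundary. The end of this homotopy is a simplex with boundary in $Y$. Composing with a homotopy relative to the boundary, we may assume that it lies in $Y$.

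(b) Each space of $X$ is equivalent to a loop space, so its components are all equivalent, and (a) applies to it. Inductively choose the $k$th space $Y_k\subset X_k$ to contain the basepoint and the image of $S^1\wedge Y_{k-1}$. Then $Y_k\to\Omega Y_{k+1}$ is an equivalence because $X_k\to\Omega X_{k+1}$ is. ∎

## 5. The profinite model

### A tower of discrete $G$-spectra

The first step follows Davis [Da], with $\mathcal E(G/U)$ in place of $E^{dhU}$.

Any diagram in the $\infty$-category of spectra indexed by a small ordinary category is represented by a strict diagram of spectra [Lu, 1.3.4.25]. Represent $(T,j)\mapsto\mathcal E(T)\wedge M_j$, for finite continuous $G$-sets $T$, by a strict diagram $P_j(T)$. By functorial factorization, arrange that each $P_j(T)$ is an $\Omega$-spectrum and each $P_{j+1}(T)\to P_j(T)$ is a level fibration.

Extend $P_j$ to profinite $G$-sets by $P_j(T)=\operatorname{colim}P_j(T')$, over the finite $G$-quotients $T'$ of $T$. Filtered colimits preserve $\Omega$-spectra and level fibrations, and they are homotopy colimits. So Proposition 2(a) and (I3) give
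$$P_j(T)\simeq\mathcal E(T)\wedge M_j,\tag{3}$$
naturally in $j$ and in the profinite $G$-set $T$.

Put
$$X^j=P_j(G)=\operatorname{colim}_UP_j(G/U),$$
where $U$ runs over the open normal subgroups, and let $g$ act by $r_g^*$. Since $U$ acts trivially on $P_j(G/U)$, every simplex of $X^j$ has open stabilizer. By (3), $X^j\simeq E\wedge M_j$ has finite homotopy groups.

### A finite subtower

Choose $Y^0\subset X^0$ by Lemma 3(b). Suppose $Y^j\subset X^j$ has been chosen. Because $X^{j+1}\to X^j$ is a level fibration, the preimage of $Y^j$ is an invariant $\Omega$-spectrum whose inclusion in $X^{j+1}$ is a level equivalence. Apply Lemma 3(b) to this preimage to obtain $Y^{j+1}$. Define
$$E'=\operatorname{holim}_jY^j$$
by the levelwise Bousfield–Kan formula [BK, XI]. Each set of simplices of $E'$ is a closed invariant subset of a product of finite continuous $G$-sets, and the structure maps are continuous. So $E'$ is a profinite $G$-spectrum.

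The next result shows that, whatever choices were made, $E'$ represents the canonical functor $\mathcal E$ on free $G$-sets.

**Proposition 4.** There is an equivalence $\operatorname{Map}_G(T,E')\simeq\mathcal E(T)$, natural in the free profinite $G$-set $T$.

*Proof.* Give the sets of simplices of $X^j$ the discrete topology. For $t\in T$, let $o_t\colon G\to T$ be the map $g\mapsto gt$. Define
$$\theta\colon P_j(T)\to\operatorname{Map}_G(T,X^j),\qquad\theta(x)(t)=o_t^*x.$$
The function $\theta(x)$ is equivariant because $o_{gt}=o_t\circ r_g$. It is locally constant because $x$ comes from a finite quotient of $T$. We obtain maps, natural in $T$ and $j$,
$$\operatorname{Map}_G(T,Y^j)\longrightarrow\operatorname{Map}_G(T,X^j)\xleftarrow{\ \theta\ }P_j(T).$$
For $T=G\times S$, this diagram is the filtered colimit, over the finite quotients $S_i$ of $S$, of the diagrams of $\Omega$-spectra
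$$\prod_{S_i}Y^j\longrightarrow\prod_{S_i}X^j\longleftarrow P_j\Bigl(\coprod_{S_i}G\Bigr).$$
The left map is an equivalence by the choice of $Y^j$. The right map is one by (3) and Proposition 2(a).

Since $C_G(T,-)$ preserves limits, $\operatorname{Map}_G(T,-)$ commutes with the Bousfield–Kan formula. Hence, by (3) and (I3),
$$\operatorname{Map}_G(T,E')=\operatorname{holim}_j\operatorname{Map}_G(T,Y^j)\simeq\lim_j\mathcal E(T)\wedge M_j\simeq\mathcal E(T).\qquad∎$$

### Proof of (A)

Apply Proposition 4 to $T=G$ and its automorphisms $r_g$. This gives an equivalence $E\simeq E'$ of spectra with an action of the abstract group $G$. The source is projectively cofibrant and the target is an $\Omega$-spectrum, so the equivalence is represented by a strictly equivariant map $\psi$.

It remains to check fibrancy, which is not used in the arguments below. The model structure on simplicial profinite sets is simplicial, and its fibrations include the Kan fibrations between degreewise finite coskeletal Kan complexes [BM, Example 5.5 and Corollary 6.6]. A degreewise finite Kan complex is the limit of its Moore–Postnikov tower, which consists of such fibrations. It is therefore fibrant.

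This applies to $Y^j_k$ and $\Omega Y^j_{k+1}$. The map between them is a simplicial homotopy equivalence, and all the maps and homotopies involved are continuous by finiteness. So it is a weak equivalence of simplicial profinite sets. In a simplicial model category, homotopy limits preserve fibrant objects and weak equivalences between them [Hi, §18.5]. Hence $E'$ is fibrant. ∎

### Proof of (D)

For every profinite set $S$, Proposition 4 gives $\operatorname{Map}(S,E')=\operatorname{Map}_G(G\times S,E')\simeq E^S$. By (1) and (2),
$$E\otimes\operatorname{Map}(S,E')\simeq E\otimes E^S\simeq E^{G\times S}\simeq\operatorname{Map}(S\times G,E').\qquad∎$$

## 6. Proof of (B) and (C)

Let $H\le G$ be closed. If $W=H\times S$ is a free profinite $H$-set, then $G\times_HW=G\times S$ is a free $G$-set. Propositions 4 and 2(b) give, naturally in $W$,
$$\operatorname{Map}_H(W,E')\simeq\mathcal E(G\times_HW),\qquad\pi_*\operatorname{Map}_H(W,E')=C_H(W,E_*).\tag{4}$$
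A continuous section of $G\to H\backslash G$ shows that $G$ is a free $H$-set. So (4) applies to the terms of both $W_\bullet=H^{\bullet+1}$ and $W_\bullet=G^{\bullet+1}$.

**The strict Tot towers are homotopy Tot towers.** We check that $\operatorname{Map}_H(W_\bullet,E'_k)$ is Reedy fibrant. Write $W_s=H\times S$. Its degenerate simplices form a closed invariant subset $H\times S'$, and the matching map is the restriction $\operatorname{Map}(S,E'_k)\to\operatorname{Map}(S',E'_k)$. With $Y^j_k$ in place of $E'_k$, this is a filtered colimit of projections between finite powers of a Kan complex, so it is a Kan fibration. Homotopy limits preserve objectwise fibrations [BK, XI 5.5], which proves the claim.

**The second page.** By (4), the second page for $W_\bullet=H^{\bullet+1}$ is the cohomology of $C_H(H^{\bullet+1},\pi_tE)$. This is the homogeneous cochain complex defining $H^*_c(H;\pi_tE)$.

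**Replacing $H^{\bullet+1}$ by $G^{\bullet+1}$.** There are continuous $H$-maps $H\to G$ and $G\to H$. Any two continuous $H$-maps $f_0,f_1\colon V\to W$ induce simplicially homotopic maps $V^{\bullet+1}\to W^{\bullet+1}$: apply $f_0$ to an initial segment of the coordinates and $f_1$ to the rest. Thus $H^{\bullet+1}\to G^{\bullet+1}$ is a continuous equivariant simplicial homotopy equivalence. It induces an equivalence on Tot. Together with its homotopy inverse, it identifies the two spectral sequences from the second page on, and also their filtered abutments.

**The cosimplicial equivalence.** The map $[g,w]\mapsto(gH,gw)$ identifies $G\times_HG^{\bullet+1}$ with $G/H\times G^{\bullet+1}$. Propositions 4 and 2(c) now give
$$\operatorname{Map}_H(G^{\bullet+1},E')=\operatorname{Map}_G(G/H\times G^{\bullet+1},E')\simeq\mathcal E(G/H)\otimes E^{\otimes\bullet+1},\tag{5}$$
naturally in the orbit $G/H$. Taking Tot, we get a natural equivalence
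$$E^{hH}\simeq\mathcal E(G/H).$$
In particular, $E^{hH}$ is $K(n)$-local and $E^{hG}\simeq\mathcal E(*)=LS^0$.

The right side of (5) is the cosimplicial spectrum that defines the $K(n)$-local $E$-Adams spectral sequence of $\mathcal E(G/H)$. So (5) also identifies the homotopy fixed point spectral sequence with this Adams spectral sequence, naturally in $G/H$.

**Strong convergence.** By Proposition 2(c), the Tot tower $\{Z_k\}$ of (5) is pro-constant. Let $Z$ be its limit and fix $m$. Then $\pi_mZ\to\pi_mZ_k$ is injective for large $k$, so the filtration of $\pi_mZ$ is finite. Also, for each $k$ and all large $r$, the image of $\pi_mZ_{k+r}$ in $\pi_mZ_k$ equals that of $\pi_mZ$. Hence each bidegree stabilizes at a finite page, and the stable terms form the associated graded group of $\pi_*Z$.

**Recognizing $E^{dhH}$.** It remains to show that $E^{dhH}\simeq\mathcal E(G/H)$. We need only the basic description of these spectra ([DH, Theorem 1 and Definition 1.5]; see also [BBGS, §2]):

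- For open $U$, the $E^{dhU}$ are algebras, functorial in $G/U$, with compatible maps to $E$. On $\pi_*(E\otimes-)$ these maps induce the inclusions $C(G/U,E_*)\subset C(G,E_*)$.
- For closed $H$, one defines $E^{dhH}=L\operatorname{colim}_iE^{dh(U_iH)}$, where $(U_i)$ is a decreasing basis of open normal subgroups.

By Lemma 1(b), $E^{dhU}$ is a cover, and its map to $E$ induces the projection $G\to G/U$ on points. Hence $E^{dhH}$ is a cover whose $G$-set of points is $\lim_iG/U_iH=G/H$. Proposition 2 gives an equivalence of algebras $E^{dhH}\simeq\mathcal E(G/H)$ compatible with the maps to $E$.

Since $G\to G/H$ is surjective, a map from a cover to $\mathcal E(G/H)$ is determined by its composite to $E$. These equivalences therefore commute with the maps induced by inclusions and conjugations of subgroups. This proves (B) and (C). ∎

## 7. Why continuity must come first

The construction in [Q, §2.12] starts from the abstract action. It relies on the following assertion, for a profinite group $\Gamma$ whose finite index subgroups are all open: every connected simple pointed $\Gamma$-space with finite homotopy groups maps, by an equivariant weak equivalence, to a degreewise finite Kan complex with continuous action. This fails in that generality.

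Let $\Gamma$ be the free pro-$p$ group of rank two, and let $\Gamma^\delta$ be its underlying abstract group. Its finite index subgroups are open, and $H^2_c(\Gamma;\mathbb F_p)=0$. By Ivanov–Mikhailov [IM], there is a nonzero class $\alpha\in H^2(\Gamma^\delta;\mathbb F_p)$. Represent it by an exact sequence of $\mathbb F_p[\Gamma^\delta]$-modules
$$0\to\mathbb F_p\to C_3\to C_2\to\mathbb F_p\to0.$$
Let $X$ be the simplicial abelian group associated with the complex $C_3\to C_2$ in degrees $3$ and $2$. In its homotopy fixed point spectral sequence, the differential $d_2\colon H^0(\Gamma^\delta;\pi_2X)\to H^2(\Gamma^\delta;\pi_3X)$ sends $1$ to $\pm\alpha$.

If $X$ had a model as asserted, the action on the third Postnikov section of that model would factor through a finite continuous quotient of $\Gamma$. Then $\alpha$ would be inflated from this quotient. It would thus come from $H^2_c(\Gamma;\mathbb F_p)=0$, a contradiction.

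This example does not involve the stabilizer group, but it shows that openness of finite index subgroups is not enough. In our proof, Proposition 2 supplies the finite orbits that Lemma 3 requires.

## References

[B+] T. Barthel, L. Mann, R. Ray, T. Schlank, A. Senger, J. Weinstein, X. Zhou, *On the chromatic splitting conjecture in coheight 1*, arXiv:2611.27879.

[BBGS] T. Barthel, A. Beaudry, P. Goerss, V. Stojanoska, *Constructing the determinant sphere using a Tate twist*, arXiv:1810.06651.

[BD] M. Behrens, D. Davis, *The homotopy fixed point spectra of profinite Galois extensions*, Trans. Amer. Math. Soc. 362 (2010).

[BK] A. Bousfield, D. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, 1972.

[BM] T. Blom, I. Moerdijk, *Simplicial model structures on pro-categories*, arXiv:2009.07539.

[Da] D. Davis, *Homotopy fixed points for $L_{K(n)}(E_n\wedge X)$ using the continuous action*, J. Pure Appl. Algebra 206 (2006).

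[DH] E. Devinatz, M. Hopkins, *Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups*, Topology 43 (2004), 1–47.

[EZ] S. Eilenberg, J. Zilber, *Semi-simplicial complexes and singular homology*, Ann. of Math. 51 (1950).

[GH] P. Goerss, M. Hopkins, *Moduli spaces of commutative ring spectra*, in *Structured ring spectra*, London Math. Soc. Lecture Note Ser. 315, 2004.

[Gr] R. Gregoric, *The Devinatz–Hopkins theorem via algebraic geometry*, arXiv:2103.07436.

[Hi] P. Hirschhorn, *Model categories and their localizations*, Amer. Math. Soc., 2003.

[Ho] M. Hovey, *Operations and co-operations in Morava $E$-theory*, Homology Homotopy Appl. 6 (2004).

[HS] M. Hovey, N. Strickland, *Morava $K$-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999).

[IM] S. Ivanov, R. Mikhailov, *On discrete homology of a free pro-$p$-group*, Compos. Math. 154 (2018).

[Lu] J. Lurie, *Higher Algebra*, 2017.

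[LZ] G. Li, N. Zhang, *The inverse limit topology and profinite descent on Picard groups in $K(n)$-local homotopy theory*, arXiv:2309.05039.

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[Mo] I. Mor, *Picard and Brauer groups of $K(n)$-local spectra via profinite Galois descent*, arXiv:2306.05393.

[Q] G. Quick, *Continuous homotopy fixed points for Lubin–Tate spectra*, arXiv:0911.5238.

[Ra] D. Ravenel, *Nilpotence and periodicity in stable homotopy theory*, Ann. of Math. Stud. 128, 1992.

[Ro] J. Rognes, *Galois extensions of structured ring spectra*, Mem. Amer. Math. Soc. 192 (2008).

[Se] J.-P. Serre, *Galois cohomology*, Springer, 1997.
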